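\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Sch}{\mathbf{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}
\title[The restriction theorem for Hankel operators]{An elementary proof of the restriction theorem for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

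\begin{abstract}
Miheisi and Pushnitski proved that sampling the kernel function of an integral Hankel operator of Schatten class $\Sch_p$, $0<p\leq1$, at the positive integers produces a Hankel matrix of the same class. We deduce this directly from the Schmidt expansion, without Besov spaces or Fourier analysis. The argument shows that the best constant in their estimate is one. We also give a short proof of their theorem on non-negative operators, in a form which compares individual singular values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hankel operators}
A sequence $\alpha$ indexed by $\bbZ_+=\{0,1,2,\dots\}$ determines the \emph{Hankel matrix}
$$
H(\alpha)=\{\alpha(j+k)\}_{j,k\geq0},
$$
which acts in $\ell^2(\bbZ_+)$. A \emph{kernel function} $\ba\in L^1_{\mathrm{loc}}(0,\infty)$ determines the \emph{integral Hankel operator}
$$
(\bH(\ba)\f)(t)=\int_0^\infty \ba(t+s)\f(s)\,ds,\quad t>0,
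$$
which acts in $L^2(0,\infty)$. As in \cite{MP}, boldface letters refer to the continuous setting. The theory of both classes is presented in \cite{Partington,Peller}.

\subsection{Restrictions}
If $\ba$ is continuous on $(0,\infty)$, its \emph{pointwise restrictions} are the sequences
$$
\alpha_\lambda(j)=\ba(j+\lambda),\quad j\geq0,
$$
where $\lambda>0$ is a parameter. Our aim is to give an elementary proof of the following statement about the Schatten classes $\Sch_p$, whose definition is recalled in Section~\ref{sec.b}.

\begin{theorem}\label{thm.a}
Suppose that $0<p\leq1$ and $\bH(\ba)\in\Sch_p$. Then, after a modification on a null set, $\ba$ is continuous on $(0,\infty)$. Moreover, $H(\alpha_1)\in\Sch_p$ and
$$
\norm{H(\alpha_1)}_{\Sch_p}\leq\norm{\bH(\ba)}_{\Sch_p}.
$$
\end{theorem}

With an unspecified constant $C_p$ on the right, this is the main theorem of Miheisi and Pushnitski \cite[Theorem~1.1]{MP}. Their version for general $\lambda$ has the constant $C_p(1+1/\lambda)$ \cite[Theorem~3.1]{MP}, and they show that no such estimate holds for $p>1$. The continuity of $\ba$ is older; see \cite[Corollary~7.10]{Partington}.

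In Section~\ref{sec.c} we prove the theorem, continuity included, for every $\lambda>0$ with the constant $\max\{1,1/\lambda\}$. In Section~\ref{sec.d} we obtain the same constant for non-negative operators and all $p$. The restrictions by averaging of \cite[Section~5]{MP} are a separate topic, which we do not revisit.

The proof in \cite{MP} grew out of the same authors' work on Helson matrices \cite[Theorem~3.2]{MP2}, and it is the only earlier proof known to us. It rests on the theorem of Peller and Semmes which describes Hankel operators of class $\Sch_p$ in terms of Besov spaces (see \cite[Chapter~6]{Peller} and \cite{Semmes}). The necessity part of that theorem is applied to the integral operator, the sufficiency part is applied to the matrix, and the two Besov norms are compared by periodizing the dyadic pieces of the symbol. The proof below uses no result about Hankel operators.

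\subsection{Shifted lattices}
The idea is to sample the kernel $\ba(t+s)$ at the points
$$
t=j+\tau,\qquad s=k+\lambda-\tau,\qquad j,k\geq0.
$$
Every $\tau\in(0,\lambda)$ produces the \emph{same} matrix $H(\alpha_\lambda)$. Sampling the Schmidt expansion of $\bH(\ba)$ therefore gives a whole family of expansions of this matrix into rank one terms. Each expansion yields an upper bound for $\norm{H(\alpha_\lambda)}_{\Sch_p}^p$. When these bounds are averaged over $\tau$, the sums of squares of the sampled values turn into $L^2$ norms of the Schmidt vectors, which equal one.

The separate ingredients are familiar. Rank one expansions are the usual way to estimate $\Sch_p$ quasinorms; in \cite[Section~6.3]{Peller} and \cite[Section~3]{MP2} they are built from exponentials. Evaluating the eigenfunction expansion of a kernel at random points is standard in the study of random kernel matrices; see e.g.\ \cite{KG}. Our proof of continuity uses the standard device of averaging a kernel over the segments $t+s=\mathrm{const}$.

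\section{Preliminaries}\label{sec.b}

We need two textbook facts about general operators. Their proofs are included for completeness.

\subsection{Schatten classes}
For a bounded operator $A$ in a Hilbert space, put
$$
s_n(A)=\sup_{\dim L=n}\ \min_{z\in L,\ \norm{z}=1}\norm{Az},
\qquad
\norm{A}_{\Sch_p}^p=\sum_{n\geq1}s_n(A)^p,\quad 0<p<\infty.
$$
Thus $s_1(A)$ is the operator norm $\norm{A}_\calB$. The operator $A$ is compact if and only if $s_n(A)\to0$, and then the $s_n(A)$ are its singular values. The class $\Sch_p$ consists of all $A$ with $\norm{A}_{\Sch_p}<\infty$.

Strong convergence $A_m\to A$ is uniform on the unit sphere of each finite dimensional subspace, so it implies $s_n(A)\leq\liminf_m s_n(A_m)$. By Fatou's lemma,
\begin{equation}\label{b1}
A_m\to A\ \text{ strongly}\quad\Rightarrow\quad
\norm{A}_{\Sch_p}\leq\liminf_{m\to\infty}\norm{A_m}_{\Sch_p}.
\end{equation}
In particular, suppose that all top left $N\times N$ corners $A_N$ of an infinite matrix $A$ satisfy $\norm{A_N}_{\Sch_p}\leq M$. Then $A$ is bounded, because $\norm{A_N}_\calB\leq M$, and \eqref{b1} gives $\norm{A}_{\Sch_p}\leq M$.

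\subsection{Sums of rank one matrices}
The next lemma is the rank one case of the $p$-triangle inequality of Rotfel'd \cite{Rotfeld} and McCarthy \cite{McCarthy}.

\begin{lemma}\label{lma.b}
Let $0<p\leq1$ and $u_n,v_n\in\bbC^N$. If the entries of an $N\times N$ matrix $A$ are given by convergent series $A(j,k)=\sum_n u_n(j)v_n(k)$, then
$$
\norm{A}_{\Sch_p}^p\leq\sum_n\norm{u_n}^p\norm{v_n}^p.
$$
\end{lemma}

\begin{proof}
By continuity it suffices to treat finite sums of non-zero terms. After conjugating $v_n$ and rescaling, we have $A=\sum_n(\cdot,v_n)u_n$ with $\norm{u_n}=\norm{v_n}$. After multiplying by a unitary matrix on the left, we may also assume that $A\geq0$. Let $W$ be the matrix with columns $w_n=(u_n+v_n)/2$. Then
$$
(Az,z)=\sum_n\operatorname{Re}\,(z,v_n)\overline{(z,u_n)}\leq\sum_n\abs{(z,w_n)}^2=(WW^*z,z).
$$
Hence, by the min-max principle,
$$
\Tr A^p\leq\Tr(WW^*)^p=\Tr(W^*W)^p\leq\sum_n\norm{w_n}^{2p}\leq\sum_n\norm{u_n}^p\norm{v_n}^p.
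$$
The middle inequality is Jensen's inequality $(B^pe,e)\leq(Be,e)^p$, applied to $B=W^*W$ and to each standard basis vector $e$.
\end{proof}

\section{Pointwise restrictions}\label{sec.c}

\subsection{Operators of class $\Sch_p$, $0<p\leq1$}
Theorem~\ref{thm.a} is the case $\lambda=1$ of the following result.

\begin{theorem}\label{thm.c}
Suppose that $0<p\leq1$ and $\bH(\ba)\in\Sch_p$. Then, after a modification on a null set, $\ba$ is continuous on $(0,\infty)$. For every $\lambda>0$ we have $H(\alpha_\lambda)\in\Sch_p$ and
\begin{equation}\label{c1}
\norm{H(\alpha_\lambda)}_{\Sch_p}\leq\max\{1,1/\lambda\}\,\norm{\bH(\ba)}_{\Sch_p}.
\end{equation}
\end{theorem}

\begin{proof}
Write the Schmidt expansion as $\bH(\ba)=\sum_n\sigma_n(\cdot,\overline{\bg_n})\f_n$, where $\sigma_n=s_n(\bH(\ba))$ and $\f_n,\bg_n$ are unit vectors in $L^2(0,\infty)$. In terms of kernels,
$$
\ba(t+s)=\sum_n\sigma_n\f_n(t)\bg_n(s)\quad\text{for a.e. }(t,s)\in(0,\infty)^2;
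$$
the series converges both in $L^2$ and almost everywhere, since $\sum_n\sigma_n<\infty$. For each of the countably many pairs $(j,k)$, the substitution $(t,s)=(j+\tau,k+\lambda-\tau)$ preserves planar Lebesgue measure. So, by Fubini's theorem, for a.e.\ $\lambda>0$ the following holds for a.e.\ $\tau\in(0,\lambda)$:
\begin{equation}\label{c2}
\ba(j+k+\lambda)=\sum_n\sigma_n\,\f_n(j+\tau)\,\bg_n(k+\lambda-\tau)\quad\text{for all }j,k\geq0.
\end{equation}

\textbf{First step: continuity.}
Take $j=k=0$ in \eqref{c2} and integrate over $\tau$:
$$
\lambda\,\ba(\lambda)=\sum_n\sigma_n\int_0^\lambda\f_n(\tau)\bg_n(\lambda-\tau)\,d\tau\quad\text{for a.e. }\lambda>0.
$$
By Cauchy--Schwarz, each integrand has $L^1$ norm at most one. This justifies the termwise integration and shows that the series converges uniformly in $\lambda$. Each integral is a convolution of two $L^2$ functions, hence continuous in $\lambda$. Thus $\ba$ has a continuous representative. We use it from now on; this affects \eqref{c2} only for a null set of $\lambda$.

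\textbf{Second step: the estimate.}
Fix $N\geq1$ and let $H_N(\lambda)=\{\ba(j+k+\lambda)\}_{j,k=0}^{N-1}$. Take a $\lambda$ for which \eqref{c2} holds for a.e.\ $\tau$, put $h=\min\{1,\lambda\}$, and define
$$
u_n(\tau)=\{\f_n(j+\tau)\}_{j=0}^{N-1},\qquad
v_n(\tau)=\{\bg_n(k+\lambda-\tau)\}_{k=0}^{N-1},\qquad 0<\tau<h.
$$
The intervals $(j,j+h)$ are disjoint subsets of $(0,\infty)$, and so are the intervals $(k+\lambda-h,k+\lambda)$. Therefore
\begin{equation}\label{c3}
\int_0^h\norm{u_n(\tau)}^2d\tau\leq1,\qquad\int_0^h\norm{v_n(\tau)}^2d\tau\leq1.
\end{equation}
By \eqref{c2} and Lemma~\ref{lma.b},
$$
\norm{H_N(\lambda)}_{\Sch_p}^p\leq\sum_n\sigma_n^p\bigl(\norm{u_n(\tau)}\,\norm{v_n(\tau)}\bigr)^p\quad\text{for a.e. }\tau\in(0,h).
$$
The left side does not depend on $\tau$. We average over $\tau\in(0,h)$, use the concavity of $y\mapsto y^p$, and then apply Cauchy--Schwarz and \eqref{c3}:
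$$
\norm{H_N(\lambda)}_{\Sch_p}^p
\leq\sum_n\sigma_n^p\left(\frac1h\int_0^h\norm{u_n(\tau)}\,\norm{v_n(\tau)}\,d\tau\right)^p
\leq h^{-p}\sum_n\sigma_n^p.
$$
Thus $\norm{H_N(\lambda)}_{\Sch_p}\leq\max\{1,1/\lambda\}\norm{\bH(\ba)}_{\Sch_p}$ for a.e.\ $\lambda>0$. Both sides are continuous in $\lambda$ by the first step, so this holds for every $\lambda>0$. Letting $N\to\infty$ and using \eqref{b1}, we obtain \eqref{c1}.
\end{proof}

The proof of Theorem~\ref{thm.a} is now complete. The rest of the paper consists of complements.

\subsection{Sharpness of the constant}\label{sec.c2}
Let $\ba(t)=e^{-\eta t}$ with $\eta>0$. Both $\bH(\ba)$ and $H(\alpha_\lambda)$ have rank one, and for every $p$
$$
\frac{\norm{H(\alpha_\lambda)}_{\Sch_p}}{\norm{\bH(\ba)}_{\Sch_p}}
=\frac{2\eta\, e^{-\eta\lambda}}{1-e^{-2\eta}}.
$$
This ratio tends to $1$ as $\eta\to0$, and it exceeds $2/(e\lambda)$ for $\eta=1/\lambda$. Hence the constant in \eqref{c1} is optimal for $\lambda\geq1$, and it is within a factor $e/2$ of the optimal one for $\lambda<1$.

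\subsection{Partial converse of Theorem~\ref{thm.c}}
By \cite[Section~3.3]{MP}, the restrictions to all rescaled lattices determine $\norm{\bH(\ba)}_{\Sch_p}$ up to constant factors. The sharp constant turns this into an identity. Below, a matrix or operator outside $\Sch_p$ is assigned infinite quasinorm.

\begin{corollary}
Let $0<p\leq1$ and $\lambda\geq1$. Suppose that $\ba$ is continuous on $(0,\infty)$ and $\bH(\ba)$ is bounded, and put $H^{(\gamma)}=\{\gamma\,\ba(\gamma(j+k+\lambda))\}_{j,k\geq0}$. Then
$$
\norm{\bH(\ba)}_{\Sch_p}=\sup_{\gamma>0}\norm{H^{(\gamma)}}_{\Sch_p}.
$$
\end{corollary}

\begin{proof}
Denote the supremum by $M$. A dilation shows that the kernel functions $\ba(t)$ and $\gamma\ba(\gamma t)$ define unitarily equivalent operators. Hence $M\leq\norm{\bH(\ba)}_{\Sch_p}$ by Theorem~\ref{thm.c}.

Conversely, let $M<\infty$, and let $K_\gamma$ be the integral operator with the kernel
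$$
\ba\bigl(\gamma(\floor{t/\gamma}+\floor{s/\gamma}+\lambda)\bigr).
$$
It has the matrix $H^{(\gamma)}$ with respect to the normalised indicator functions of the intervals $(\gamma j,\gamma j+\gamma)$, and it vanishes on their orthogonal complement. Thus $\norm{K_\gamma}_{\Sch_p}\leq M$. For $R>1$, let $P_R$ be the projection onto $L^2(1/R,R)$. As $\gamma\to0$, the kernel of $K_\gamma$ tends to $\ba(t+s)$ uniformly on $[1/R,R]^2$, so $P_RK_\gamma P_R\to P_R\bH(\ba)P_R$ in norm. Applying \eqref{b1} first as $\gamma\to0$ and then as $R\to\infty$, we get $\norm{\bH(\ba)}_{\Sch_p}\leq M$.
\end{proof}

\section{Pointwise restrictions of non-negative operators}\label{sec.d}

\subsection{Statement of the result}
Here we start, as \cite{MP} does, from the following classical fact (see \cite[page~22]{Widom}). If $\bH(\ba)$ is bounded and non-negative, then there is a positive measure $\mu$ on $(0,\infty)$ such that, after a modification of $\ba$ on a null set,
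\begin{equation}\label{d1}
\ba(t)=\int_0^\infty e^{-t\eta}\,d\mu(\eta)<\infty,\quad t>0.
\end{equation}

\begin{theorem}\label{thm.d}
Let $\bH(\ba)$ be bounded and non-negative, and let $\lambda>0$. Then $H(\alpha_\lambda)$ is bounded and
$$
s_n(H(\alpha_\lambda))\leq\max\{1,1/\lambda\}\,s_n(\bH(\ba)),\quad n\geq1.
$$
Consequently, \eqref{c1} holds for all $0<p<\infty$ and for the operator norm, and $H(\alpha_\lambda)$ is compact whenever $\bH(\ba)$ is.
\end{theorem}

\begin{remark*}
This contains \cite[Theorem~4.1]{MP}, where the norm estimates are proved with the constant $C_p(1+1/\lambda)$ by pointwise domination and Besov estimates. That proof has the merit of applying to all positive decreasing continuous kernel functions, whereas ours needs \eqref{d1}. The example in Section~\ref{sec.c2} shows that our constant is again optimal for $\lambda\geq1$.
\end{remark*}

\subsection{Proof of Theorem~\ref{thm.d}}
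We compress $\bH(\ba)$ to step functions; similar constructions appear in \cite[Sections~4.2 and~5.1]{MP}. Put $h=\min\{1,\lambda\}$. Let $\Phi:\ell^2(\bbZ_+)\to L^2(0,\infty)$ be the isometry such that $\Phi x$ equals $h^{-1/2}x(j)$ on $(j,j+h)$, $j\geq0$, and vanishes elsewhere. For a finitely supported sequence $x$, formula \eqref{d1} gives
$$
q(t):=\sum_{j,k\geq0}\ba(j+k+t)x(j)\overline{x(k)}
=\int_0^\infty e^{-t\eta}\Bigl|\sum_{j\geq0}x(j)e^{-j\eta}\Bigr|^2d\mu(\eta).
$$
So $q$ is non-negative, non-increasing and convex on $(0,\infty)$. The mean value of $t+s$ over the square $(0,h)^2$ is $h$, and Jensen's inequality yields
$$
(\bH(\ba)\Phi x,\Phi x)=\frac1h\int_0^h\!\!\int_0^h q(t+s)\,dt\,ds\geq h\,q(h)\geq h\,q(\lambda)\geq0.
$$
Since $q(\lambda)$ is the quadratic form of $H(\alpha_\lambda)$ at $x$, this matrix is bounded and
$$
0\leq H(\alpha_\lambda)\leq h^{-1}\Phi^*\bH(\ba)\Phi.
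$$
The theorem now follows from the min-max principle. \qed

\end{document}
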